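# Serre A∞-functors over noetherian rings, and lifting the Calabi–Yau property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyubashenko and Manzyuk proved that, over a field, a unital A∞-category closed under shifts has a Serre A∞-functor if and only if its homotopy category has a Serre functor. We extend this criterion to locally finite A∞-categories over every commutative noetherian ring. For smooth proper categories in characteristic zero we also strengthen its conclusion: if $S^m\cong[n]$ holds on cohomology, then it holds for the Serre A∞-functor. In particular, a smooth dg algebra whose cohomology is a finite-dimensional graded symmetric algebra is Calabi–Yau.

## 1. Introduction

All A∞-categories are unital in the sense of [LM], and $P^\vee=\operatorname{Hom}_k(P,k)$. A *right Serre A∞-functor* on $\mathcal A$ is an A∞-functor $S$ for which the A∞-bimodules $\mathcal A(X,SY)$ and $\mathcal A(Y,X)^\vee$ are isomorphic. It is a *Serre A∞-functor* if it is also an equivalence.

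### Known results

**Theorem** ([LM, Theorem 6.5]). *Let $k$ be a field and let $\mathcal A$ be closed under shifts. Then $\mathcal A$ has a (right) Serre A∞-functor if and only if $H^*\mathcal A$ has a graded (right) Serre functor, if and only if $H^0\mathcal A$ has a (right) Serre functor.*

Later dg versions, such as [IL, Corollary 3.2] and [Ha, Lemma 4.9], are also over a field. Over a general ring, [LM, Corollary 6.3] gives a criterion involving the morphism complexes rather than their cohomology. Relative Serre functors are known to exist for smooth proper categories [Pe, Lemma 4.19].

These results do not say whether a relation $S^m\cong[n]$ passes from the homotopy category to the enhancement. Jasso and Muro [JM, Theorem C] treat $m=1$ for dg algebras whose free module is $d\mathbb Z$-cluster tilting. They identify the obstruction, and leave open whether it always vanishes for some choice of duality. They also give a Calabi–Yau structure in characteristic 2 that does not lift.

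### New results

Let $k$ be a commutative noetherian ring. Call $\mathcal A$ *locally finite* if each $\mathcal A(X,Y)$ is homotopy equivalent to a complex $P$ of finitely generated projective modules such that $P$ and $P^\vee$ are K-flat. K-flatness is automatic if $P$ is bounded or $k$ is regular.

A *test family* is a family $\mathcal R$ of commutative self-injective $k$-algebras such that, for every maximal ideal $\mathfrak m$ and every $r\ge1$, some $R\in\mathcal R$ has a $k$-algebra map to $k/\mathfrak m^r$. Examples are $\{k\}$ for a field and $\{\mathbb Z/p^r\}$ for $\mathbb Z$. Every $k$ has a test family: take the trivial extensions of the rings $k/\mathfrak m^r$ by their Matlis duals.

Write $I(\mathfrak m)$ for the injective hull of $k/\mathfrak m$. An object of $H^0\mathcal A$ is *$\mathfrak m$-torsion* if a power of $\mathfrak m$ kills its identity.

**Theorem A.** *Let $k$ be a commutative noetherian ring with a test family $\mathcal R$. Let $\mathcal A$ be locally finite and closed under shifts. If $k$ is not local, assume that $T=H^0\mathcal A$ has finite sums and split idempotents. The following are equivalent, either with or without the bracketed variants.*

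(a) *$\mathcal A$ has a right Serre A∞-functor [a Serre A∞-functor].*

(b) *There is a map $s:\operatorname{Ob}\mathcal A\to\operatorname{Ob}\mathcal A$ [meeting every isomorphism class of $T$] such that, for each $R\in\mathcal R$, the $R$-linear category $H^0(\mathcal A\otimes_kR)$ has a right Serre functor given by $s$ on objects.*

*If $k$ is Gorenstein and $\mathcal A$ is pretriangulated, they are also equivalent to the following condition on $T$ alone.*

(c) *There is a $k$-linear endofunctor [autoequivalence] $S$ of $T$ with, for each maximal ideal $\mathfrak m$, $k$-linear isomorphisms*
$$T(X,SY[\operatorname{ht}\mathfrak m])\cong\operatorname{Hom}_k(T(Y,X),I(\mathfrak m)),$$
*natural in $Y$ and in $\mathfrak m$-torsion objects $X$.*

For a field and $\mathcal R=\{k\}$, this is the theorem of [LM] for Hom-finite categories. Hom-finiteness is automatic when a Serre functor exists. Condition (c) is a variant of the local Serre duality of [BIKP].

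Recall that $\mathcal A$ is *smooth* if its diagonal bimodule is perfect, and *proper* if its morphism complexes are perfect. We write $[n]$ for the A∞-functor with bimodule $\mathcal A[n]$, and for the functors it induces.

**Theorem B.** *Let $k$ be a field of characteristic zero. Let $\mathcal A$ be smooth, proper and closed under shifts. Suppose $H^0\mathcal A$ has a Serre functor, and let $S$ be the Serre A∞-functor. For $m\ge1$ and $n\in\mathbb Z$, the following are equivalent.*

(a) *$S^m\cong[n]$ as A∞-functors.*

(b) *$S^m\cong[n]$ as graded functors of $H^*\mathcal A$.*

*If $\mathcal A$ is pretriangulated, they are also equivalent to:*

(c) *$S^m\cong[n]$ merely as $k$-linear functors of $H^0\mathcal A$.*

The isomorphism in (c) need not be compatible with shifts. The theorem asserts that an isomorphism exists in (a), not that a prescribed one lifts.

**Corollary.** *In characteristic zero, let $B$ be a smooth dg algebra whose cohomology is a finite-dimensional graded symmetric algebra of degree $d$. Then $B^\vee\cong B[d]$ as bimodules, and $B$ has a cyclic minimal A∞-model.*

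The main tool is the next result, an analogue of the Carrell–Lieberman theorem [CL]. Automorphisms are taken in the ∞-category of dg algebras. We call $\varphi$ *unipotent* if $H^*\varphi$ is unipotent. We write $B_\varphi$ for the diagonal bimodule with left action twisted by $\varphi$, and $\dim$ for total dimension.

**Theorem C.** *If $\varphi$ is a unipotent automorphism of a smooth proper dg algebra $B$ over a field of characteristic zero, then*
$$\dim HH_*(B,B_\varphi)=\dim HH_*(B).$$

To my knowledge these results are new. Section 7 shows that smoothness is needed in Theorem B, and characteristic zero in Theorem C. I do not know whether Theorem B holds in positive characteristic.

## 2. Proof of Theorem A

We use the following form of Nakayama's lemma.

**(N)** *A complex $C$ of finitely generated projective $k$-modules is contractible if $C\otimes k/\mathfrak m$ is acyclic for every maximal ideal $\mathfrak m$.*

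Over a local ring, lift a contraction modulo $\mathfrak m$ to a map $h$. Then $dh+hd$ is an automorphism, so $C$ is contractible. In general it follows that $C$ is acyclic with projective cycles, hence contractible.

Fix $Y$ and put $M(X)=\mathcal A(Y,X)^\vee$. A *trace on $(Y,Z)$* is a class $\tau\in H^0M(Z)$. By composition it induces maps
$$\tau_*:\mathcal A(X,Z)\to M(X).$$
Call $\tau$ *perfect* if these are homotopy equivalences for all $X$. Call it *perfect at $\mathfrak m$* if they are all quasi-isomorphisms modulo $\mathfrak m$. By (N), a trace is perfect if and only if it is perfect at every $\mathfrak m$.

Perfectness at $\mathfrak m$ says that the pairings $\mathcal A(X,Z)\otimes\mathcal A(Y,X)\to k$ become perfect on cohomology modulo $\mathfrak m$. So both notions are unchanged when we pass to $\mathcal A^{\rm op}$ and exchange $Y$ and $Z$.

By [LM, Propositions 1.6 and 2.6, Corollary 6.3], a right Serre A∞-functor exists if and only if every $Y$ belongs to a pair $(Y,Z)$ with a perfect trace. In that case $Z\cong SY$. Our morphism complexes are reflexive, so $S$ is homotopy fully faithful [LM, Corollary 6.4].

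**Lemma 2.1.** *Suppose that for each $\mathfrak m$ the pair $(Y,Z)$ has a trace $\tau_{\mathfrak m}$ perfect at $\mathfrak m$. Then some pair $(Y,Z')$ has a perfect trace.*

*Proof.* If $k$ is local, take $Z'=Z$. Otherwise put $\Gamma=T(Z,Z)$, a module-finite $k$-algebra. By (N) over $k_{\mathfrak m}$, the trace $\tau_{\mathfrak m}$ gives an isomorphism
$$T(-,Z)_{\mathfrak m}\cong H^0M(-)_{\mathfrak m}.$$
The finitely generated $\Gamma$-module $H^0M(Z)$ is therefore locally free, hence projective. So it is isomorphic to $T(Z,Z')$ for a summand $Z'$ of a finite sum of copies of $Z$. By Yoneda's lemma on $\operatorname{add}Z$, this isomorphism is induced by some $\tau\in H^0M(Z')$.

After localizing, $\tau=\tau_{\mathfrak m}g$ with $g\in T(Z',Z)_{\mathfrak m}$. The morphism $g$ induces a bijection on $T(Z,-)_{\mathfrak m}$, and its source and target lie in $\operatorname{add}Z$. So $g$ is invertible in the localized category. Thus $\tau$ is perfect at every $\mathfrak m$. ∎

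To deduce (a) from (b) or (c), it now suffices to check the hypothesis of Lemma 2.1 for $Z=sY$, respectively $Z=SY$. This also settles the bracketed variants. In that case every $Z$ occurs up to isomorphism, and the lemma for $\mathcal A^{\rm op}$ gives a pair $(Y',Z)$ with a perfect trace. So the right Serre A∞-functor is essentially surjective.

**(a)⇒(b).** Tensor the bimodule isomorphism with $R$, and use exactness of $\operatorname{Hom}_R(-,R)$.

**(b)⇒(a).** We use an Artin–Rees approximation, as in [Gu]. Fix $\mathfrak m$ and put $Z=sY$. Represent $M(Z)$ by a complex $P$ of finitely generated projectives. Choose $r\ge1$ with
$$\mathfrak m^rP^1\cap dP^0\subset\mathfrak m\,dP^0,$$
and choose $R\in\mathcal R$ with a map to $k/\mathfrak m^r$.

Serre duality in $H^0(\mathcal A\otimes R)$ is given by a functional on $H^0(\mathcal A(Y,Z)\otimes R)$. Since $R$ is self-injective, this functional is a class $\tau_R\in H^0(P\otimes R)$. The induced maps
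$$\mathcal A(X,Z)\otimes R\to M(X)\otimes R$$
are bijective on $H^0$ for all $X$. By closure under shifts they are quasi-isomorphisms. By K-flatness they remain so after applying $-\otimes_Rk/\mathfrak m$.

Represent the image of $\tau_R$ in $H^0(P/\mathfrak m^rP)$ by $x\in P^0$. Then $dx\in\mathfrak m^rP^1$, so $dx=dy$ for some $y\in\mathfrak mP^0$. The cocycle $x-y$ is a trace perfect at $\mathfrak m$.

Now let $k$ be Gorenstein and $\mathcal A$ pretriangulated. Up to A∞-equivalence, $\mathcal A$ is a dg category with shifts and cones.

**(a)⇒(c).** Let $X$ be $\mathfrak m$-torsion and put $d=\operatorname{ht}\mathfrak m$. Represent $\mathcal A(Y,X)$ by a complex $C$ of finitely generated projectives. A power of $\mathfrak m$ acts null-homotopically on $C$. Hence $C^\vee\to\operatorname{Hom}(C,k_{\mathfrak m})$ is a quasi-isomorphism.

The minimal injective resolution of $k_{\mathfrak m}$ ends with $I(\mathfrak m)$ in degree $d$. Each earlier term is a sum of modules on each of which some element of $\mathfrak m$ acts invertibly. So $\operatorname{Hom}(C,-)$ takes the earlier terms to acyclic complexes. Dimension shifting gives a natural isomorphism
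$$H^dM(X)\cong\operatorname{Hom}_k(T(Y,X),I(\mathfrak m)).\tag{1}$$
Together with (a), this proves (c).

**(c)⇒(a).** Put $Z=SY$. By (c) and (1), there is an isomorphism $\theta:T(-,Z)\to H^0M$ of functors on $\mathfrak m$-torsion objects.

Choose generators $x_1,\dots,x_c$ of $\mathfrak m$. For positive exponents $e=(e_i)$, let $K_e$ be the Koszul complex on the $x_i^{e_i}$, in degrees $-c,\dots,0$. Put $K=K_{(1,\dots,1)}$. There are standard maps $k\to K_e\to K$.

*Claim.* If $P$ has degreewise finitely generated cohomology, then for suitable $e$ the groups $H^0(K_e\otimes P)$ and $H^0P$ have the same image in $H^0(K\otimes P)$.

For one element $x$, use the exact sequences
$$0\to H^0P/x^e\to H^0(K_e\otimes P)\to\ker(x^e|H^1P)\to0.$$
On the right-hand terms, the transition map is multiplication by $x^{e-1}$. It vanishes for large $e$, because the $x$-power torsion of $H^1P$ is bounded. For several elements, choose $e_1,\dots,e_{c-1}$ by induction. Then apply the one-element case to the tensor product of $P$ with the Koszul complex on $x_1^{e_1},\dots,x_{c-1}^{e_{c-1}}$. This proves the claim.

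The objects $K_e^\vee\otimes Z$ are $\mathfrak m$-torsion, and $M(K_e^\vee\otimes Z)=K_e\otimes M(Z)$. The projection $\pi:K^\vee\otimes Z\to Z$ factors through each of them. By naturality of $\theta$ and the claim, there is a trace $\tau$ with $\theta(\pi)=\tau\pi$.

Each $x_i$ acts null-homotopically on its Koszul complex, so $K\otimes K^\vee\to K$ has a homotopy section. Hence, for any $X$, every morphism $f:K^\vee\otimes X\to Z$ has the form $\pi g$. Then
$$\theta(f)=\theta(\pi)g=\tau f.$$
So $\tau_*$ is bijective on $H^0$ at all objects $K^\vee\otimes X$. If $C$ denotes the cone of $\tau_*$ at $X$, it follows that $K\otimes C$ is acyclic. By K-flatness, so is $k/\mathfrak m\otimes K\otimes C$. This is a sum of shifts of $k/\mathfrak m\otimes C$, so $\tau$ is perfect at $\mathfrak m$. ∎

## 3. Unipotent automorphisms

In Sections 3–6, $k$ is a field of characteristic zero. Tensor products are derived, and bimodule isomorphisms are taken in the derived category. We write $D(R)^\Gamma$ for the ∞-category of complexes of $R$-modules with an action of a group $\Gamma$.

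We use three published results.

**(S) Spreading out** ([To]; for E∞-rings see [KKM, Proposition 1.3 and Theorem 3.2]). The ∞-category of smooth proper algebras commutes with filtered colimits of base E∞-rings. No connectivity is assumed. The ∞-category of perfect modules commutes with filtered colimits of algebras.

**(K) Degeneration** ([Ka], [Ma, Theorem 1.1]). If $B$ is smooth and proper over $k$, the circle action on the complex $HH(B)$ is trivial.

**(L) The Tate diagonal** ([La, Theorem 1.3], building on [LT]). If $B$ is smooth over $\mathbb F_p$ and $M$ is a bimodule perfect over $\mathbb F_p$, then
$$\mathbb F_p^{tC_p}\otimes_{THH(\mathbb F_p)}THH(B,M)\simeq HH(B,M^{\otimes_Bp})^{tC_p}.$$
Here $C_p$ acts by cyclically permuting the blocks of the $p$-fold cyclic bar construction $[q]\mapsto(M\otimes B^{\otimes q})^{\otimes p}$.

For a commutative ring $R$, let $\Lambda_R$ be the E∞-ring of cochains on the additive group scheme over $R$. It is the totalization of the cosimplicial ring $[q]\mapsto R[x_1,\dots,x_q]$. Thus $\Lambda_R=\Lambda_{\mathbb Z}\otimes_{\mathbb Z}R$, and its cohomology lies in nonnegative degrees.

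Let $R'$ be a commutative $R$-algebra and $\chi:\Gamma\to(R',+)$ a group homomorphism. Evaluating polynomials gives cosimplicial ring maps $R[x_1,\dots,x_q]\to\operatorname{Map}(\Gamma^q,R')$, hence an E∞-map $\Lambda_R\to(R')^{h\Gamma}$. We obtain a symmetric monoidal colimit-preserving functor
$$\chi^*:\operatorname{Mod}(\Lambda_R)\to D(R')^\Gamma .$$
These functors are compatible with change of rings and with restriction along group homomorphisms. In particular, the object underlying $\chi^*M$ does not depend on $\chi$. They also commute with Hochschild homology and its circle action.

Let $\iota:\mathbb Z\to R$ denote the standard map. For the rest of this section, $\varphi$ is a unipotent automorphism of a smooth proper $k$-algebra $B$. We regard it as a $\mathbb Z$-action.

**Lemma 3.1.** *The functor $\iota^*:\operatorname{Mod}(\Lambda_k)\to D(k)^{\mathbb Z}$ is fully faithful, and $(B,\varphi)\simeq\iota^*\mathcal B$ for a smooth proper $\Lambda_k$-algebra $\mathcal B$.*

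*Proof.* In characteristic zero, the cohomology of the additive group has a basis consisting of $1$ and the degree-one cocycle $x_1$. Hence $\Lambda_k\to k^{h\mathbb Z}$ is an equivalence. The unit of $D(k)^{\mathbb Z}=D(k[z^{\pm1}])$ is compact, so $\iota^*$ is fully faithful.

It identifies perfect modules with the thick subcategory generated by the unit. This subcategory contains every complex with finite-dimensional cohomology on which $z$ is unipotent. Since $\iota^*$ is symmetric monoidal, $(B,\varphi)$ comes from a proper algebra $\mathcal B$.

For a $\mathcal B$-bimodule $M$, full faithfulness gives
$$\operatorname{RHom}_{\mathcal B^e}(\mathcal B,M)\simeq\operatorname{RHom}_{B^e}(B,\iota^*M)^{h\mathbb Z}.$$
This commutes with filtered colimits, because $B$ is smooth and $(-)^{h\mathbb Z}$ is a finite limit. So $\mathcal B$ is smooth. ∎

Apply $\chi^*$ to $\mathcal B$ for the homomorphism $\chi:\mathbb Z\to k[t]$, $1\mapsto t$. This gives a $k[t]$-linear automorphism $\varphi_t$ of $B[t]$ whose specialization at each integer $j$ is $\varphi^j$.

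**Lemma 3.2.** *If $\dim\operatorname{Ext}^*_{B^e}(B_{\varphi^j},B)=\dim\operatorname{Ext}^*_{B^e}(B,B)$ for infinitely many integers $j$, then $B_\varphi\cong B$.*

*Proof.* By smoothness and properness,
$$P=\operatorname{RHom}_{B^e[t]}(B[t]_{\varphi_t},B[t])$$
is perfect over $k[t]$, and its formation commutes with specialization. The hypothesis says that the cohomology of its fibre at $0$ has the generic dimension. So $H^*P$ has no $t$-torsion.

Therefore $\mathrm{id}_B$ lifts to a bimodule map $B[t]_{\varphi_t}\to B[t]$. Its cone is perfect over $k[t]$ and acyclic at $0$, hence acyclic at all but finitely many integers. For large $j$ we get $B_{\varphi^j}\cong B\cong B_{\varphi^{j+1}}$. Thus $B_\varphi\cong B$. ∎

**Lemma 3.3.** *With its action of $S^1\times\mathbb Z$, the complex $HH(B)$ is a finite sum of shifts of the trivial module $k$.*

*Proof.* By (K), the cohomology of $HH(B)^{hS^1}$ surjects onto $HH_*(B)$ and injects into $HP_*(B)$.

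We have $HH(B[t]/k)=HH(B)\otimes HH(k[t]/k)$. In characteristic zero, the reduced part of the second factor is an induced $S^1$-module. Tate cohomology vanishes on induced modules, so $HP(B)\simeq HP(B[t]/k)$. Consequently evaluation at $0$ and at $1$ induce the same map on $HP$. Precomposing with $B\to B[t]\xrightarrow{\varphi_t}B[t]$ shows that $\varphi$ acts trivially on $HP_*(B)$.

So $\varphi$ acts trivially on the cohomology of $HH(B)^{hS^1}$, and every class there lifts to $HH(B)^{h(S^1\times\mathbb Z)}$. Lifting a basis of $HH_*(B)$ gives the required equivariant equivalence. ∎

## 4. Proof of Theorem C

We reduce modulo $p$, where $\varphi$ acquires order $p$, and compare $B_\varphi$ with its $p$-th power. A similar comparison for line bundles appears in [PR]. Spreading out over the sphere follows [KKM].

**Step 1: reduction to $k=\mathbb Q$.** By (S), the pair $(B,\varphi)$ is defined over a finitely generated $\mathbb Q$-subalgebra of $k$. After inverting one element, the algebra and both relative Hochschild complexes have free cohomology. Specializing at a closed point then preserves unipotence and both dimensions. So we may assume that $k$ is a number field.

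Now regard $B$ as a $\mathbb Q$-algebra. Since $k/\mathbb Q$ is finite étale, $B$ remains smooth and proper, and both Hochschild homologies are unchanged. So we may assume $k=\mathbb Q$. Put $h=\dim HH_*(B)$.

**Step 2: spreading out the action.** We have $\Lambda_{\mathbb Q}=\operatorname{colim}_N\Lambda_{\mathbb Z[1/N]}$. By (S), the algebra $\mathcal B$ of Lemma 3.1 descends to a smooth proper algebra $\mathcal B_R$ over $\Lambda_R$, for some $R=\mathbb Z[1/N]$. We will enlarge $N$ finitely many times.

The complex $H=HH(\mathcal B_R/\Lambda_R)$ is a perfect $\Lambda_R$-module with circle action. By Lemma 3.3 and full faithfulness of $\iota^*$, the module $H\otimes\mathbb Q$ is equivariantly a sum of $h$ shifts of $\Lambda_{\mathbb Q}$ with trivial action.

The complex $H$ is cohomologically bounded below, and the classifying space of $S^1$ has finite skeleta. Hence
$$H^{hS^1}\otimes\mathbb Q\simeq(H\otimes\mathbb Q)^{hS^1}.$$
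After enlarging $N$, the rational trivialization therefore comes from an equivariant map
$$\bigoplus_{i=1}^h\Lambda_R[n_i]\longrightarrow H,\tag{2}$$
with trivial action on the source. Its cone is perfect and rationally zero, so its identity is torsion. Enlarging $N$ again makes (2) an equivalence.

Put $(B_R,\varphi_R)=\iota^*\mathcal B_R$. For a prime $p\nmid N$, apply $\chi^*$ for the isomorphism $\chi:C_p\cong(\mathbb F_p,+)$. The map $\mathbb Z\to R\to\mathbb F_p$ factors through $C_p$. So we obtain a $C_p$-action on $B_p=B_R\otimes_R\mathbb F_p$ whose generator $g$ is the reduction of $\varphi_R$. By (2),
$$HH(B_p)\text{ is a sum of $h$ shifts of the trivial $(S^1\times C_p)$-module }\mathbb F_p.\tag{3}$$

**Step 3: the right side of (L).** Put $M=(B_p)_g$. Rectify the $C_p$-action to a strict action on a dg algebra. Define
$$\Theta:(M\otimes B_p^{\otimes q})^{\otimes p}\longrightarrow(B_p\otimes B_p^{\otimes q})^{\otimes p}$$
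by applying $g^{-i}$ to every letter of block $i\in\mathbb Z/p$.

This commutes with the degeneracies and with the faces internal to the blocks. The last face multiplies the last letter $a$ of block $i$ into the first letter $x$ of block $i+1$, giving $g(a)x$. Since
$$g^{-i-1}(g(a)x)=g^{-i}(a)\,g^{-i-1}(x),$$
the map $\Theta$ commutes with that face too. So $\Theta$ is a simplicial isomorphism onto the $p$-fold edgewise subdivision of the cyclic bar construction of $B_p$.

If $\rho$ moves block $i$ to block $i+1$, then $\Theta\rho=g^{-1}\rho\Theta$. On the edgewise subdivision, $\rho$ realizes the action of $C_p\subset S^1$. Therefore the $C_p$-module $HH(B_p,M^{\otimes_{B_p}p})$ is the restriction of $HH(B_p)$ along a homomorphism $C_p\to S^1\times C_p$. By (3), it is a sum of $h$ shifts of the trivial module.

Each group $\widehat H^i(C_p,\mathbb F_p)$ has dimension one. So $\pi_0$ of the right side of (L) has dimension $h$.

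**Step 4: the left side of (L).** Let $\mathbb S$ be the sphere spectrum. Since $\mathbb Q=\operatorname{colim}_N\mathbb S[1/N]$, (S) gives a smooth proper algebra $\widetilde B$ over some $\mathbb S[1/N]$ and a perfect bimodule $\widetilde M$ that rationalize to $(B,B_\varphi)$. After enlarging $N$, their base change to $R$ is $(B_R,(B_R)_{\varphi_R})$, again by (S).

For $p\nmid N$ we thus have $(B_p,M)\simeq\mathbb F_p\otimes_{\mathbb S}(\widetilde B,\widetilde M)$. Hence
$$THH(B_p,M)\simeq THH(\mathbb F_p)\otimes_{\mathbb S}THH(\widetilde B,\widetilde M)$$
as $THH(\mathbb F_p)$-modules. The left side of (L) is therefore
$$\mathbb F_p^{tC_p}\otimes_{\mathbb S}THH(\widetilde B,\widetilde M)\simeq\mathbb F_p^{tC_p}\otimes_{\mathbb F_p}HH(B_p,M).$$
Its $\pi_0$ has dimension $\dim HH_*(B_p,M)$. Comparing with Step 3 gives $\dim HH_*(B_p,M)=h$.

Finally, $HH(B_R/R,(B_R)_{\varphi_R})$ is perfect over $R$. For large $p$ its fibre at $p$ has the same dimension as its generic fibre $HH(B,B_\varphi)$. This proves the theorem. ∎

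## 5. Algebras with Frobenius cohomology

Let $E$ be a smooth proper dg algebra and put $H=H^*E$. A *Frobenius form of degree $d$* is a functional $\operatorname{tr}:H^d\to k$ for which $(a,b)\mapsto\operatorname{tr}(ab)$ is a perfect pairing. Its Nakayama automorphism $\nu$ is defined by
$$\operatorname{tr}(\nu(a)b)=(-1)^{|a||b|}\operatorname{tr}(ba).$$
Taking $b=1$ gives $\operatorname{tr}\circ\nu=\operatorname{tr}$. The algebra $H$ is *graded symmetric of degree $d$* if $\nu=\mathrm{id}$ for some such form. Multiplying the form by a unit of $H^0$ changes $\nu$ by the corresponding inner automorphism.

A Frobenius form freely generates $E^\vee[-d]$ as a right module. The left action then defines an automorphism $\varphi$ of $E$ with
$$E^\vee[-d]\cong E_\varphi,\qquad H^*\varphi=\nu.\tag{4}$$
Conversely, an isomorphism $E^\vee[-d]\cong E_\varphi$ gives a Frobenius form with Nakayama automorphism $H^*\varphi$.

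**Proposition 5.1.** *If $\nu$ is unipotent, then $E^\vee\cong E[d]$.*

*Proof.* Put $\Phi=E^\vee[-d]\cong E_\varphi$. This bimodule is invertible. For any bimodule $M$ we have $HH(E,M)^\vee=\operatorname{RHom}_{E^e}(M,E^\vee)$. So for every $j\ge0$,
$$\dim\operatorname{Ext}^*_{E^e}(\Phi^j,E)=\dim\operatorname{Ext}^*_{E^e}(\Phi^{j+1},\Phi)=\dim HH_*(E,E_{\varphi^{j+1}}).$$
By Theorem C, this number is independent of $j$. Lemma 3.2 gives $\Phi\cong E$. ∎

*Proof of the Corollary.* Proposition 5.1 gives the bimodule isomorphism, that is, a nondegenerate functional on $HH_*(B)$. By (K), the map $HH_*(B)\to HC_*(B)$ is injective, so the functional extends to cyclic homology. In characteristic zero, such a nondegenerate cyclic class on a proper algebra gives a cyclic minimal model [KS, Theorem 10.2.2]. ∎

The next proof imitates the canonical cyclic cover of a variety with torsion canonical bundle.

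**Proposition 5.2.** *Let $k$ be algebraically closed. Suppose some positive power of $\nu$ is the product of an inner automorphism and a unipotent automorphism. Then $E^\vee[-d]$ has finite order under $\otimes_E$.*

*Proof.* **Choosing the form.** Write $\nu=\nu_s\nu_u$ for the Jordan decomposition in the linear algebraic group of graded automorphisms of $H$. Conjugations by units of $H^0$ form a closed normal subgroup. Passing to the quotient shows that a positive power of $\nu_s$ is inner.

The Zariski closure of $\langle\nu_s\rangle$ is diagonalizable, so it is the product of a torus and a finite group. The torus consists of inner automorphisms. By changing the form we may remove the torus component of $\nu_s$. So assume that $\nu_s^\ell=1$ for some $\ell\ge1$. The form is invariant under $\nu$, hence under $\nu_s$.

**Lifting $\nu_s$ to an action.** Represent the automorphism $\varphi$ of (4) by a strictly unital A∞-automorphism $f$ of a strictly unital minimal model on $H$. On each finite-dimensional step of the length filtration of the bar coalgebra, $f^\ell$ is unipotent. So the matrix coefficients of $(f^\ell)^j$ are polynomial in $j$.

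The identities defining a strictly unital A∞-automorphism commuting with $f$ hold for all integers $j$. Being polynomial, they hold for all rational $j$. Hence
$$\tau=f\,(f^\ell)^{-1/\ell}$$
is a strictly unital A∞-automorphism with $\tau^\ell=1$ and linear term $\nu_s$.

Let $\operatorname{pr}$ be the projection of the bar coalgebra onto words of length one. Define a coalgebra automorphism $v$ by
$$\operatorname{pr}v=\frac1\ell\sum_{j=0}^{\ell-1}\nu_s^{-j}\operatorname{pr}\tau^j.$$
Its linear term is the identity, and $\operatorname{pr}v\tau=\nu_s\operatorname{pr}v$. After transporting the A∞-structure by $v$, the map $\nu_s$ is a strict automorphism. It then acts on the dg algebra of A∞-module endomorphisms of $H$, which is quasi-isomorphic to $E$. So we may assume that $C_\ell$ acts strictly on $E$, inducing $\nu_s$.

**The crossed product.** Let $B=E\rtimes C_\ell=\bigoplus_jEz^j$. It is proper. Since $\ell$ is invertible, the diagonal bimodule $B$ is a summand of $B\otimes_EB$, which is perfect. So $B$ is smooth.

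In $H^*B$ we have $za=\nu_s(a)z$. Define a Frobenius form of degree $d$ by
$$\operatorname{Tr}\Big(\sum_{j\in\mathbb Z/\ell}a_jz^j\Big)=\operatorname{tr}(a_{-1}).$$
For $i+j=-1$ and $\epsilon=(-1)^{|a||b|}$, we compute
$$\epsilon\operatorname{Tr}(bz^j\,az^i)=\epsilon\operatorname{tr}(b\,\nu_s^j(a))=\operatorname{tr}(\nu_u\nu_s^{-i}(a)\,b)=\operatorname{tr}(\nu_u(a)\,\nu_s^i(b))=\operatorname{Tr}(\nu_u(a)z^i\,bz^j).$$
So its Nakayama automorphism is $az^i\mapsto\nu_u(a)z^i$, which is unipotent. Proposition 5.1 gives $B^\vee[-d]\cong B$.

As $E$-bimodules, $(Ez^j)^\vee\cong E^\vee\otimes_EEz^{-j}$, and so $B^\vee\cong E^\vee\otimes_EB$. Putting $\Phi=E^\vee[-d]$, we get $\Phi\otimes_EB\cong B$. Hence every power $\Phi^j$ is a summand of $\Phi^j\otimes_EB\cong B$.

The category of perfect $E$-bimodules is Krull–Schmidt, so $B$ has finitely many summands up to isomorphism. Since $\Phi$ is invertible, it has finite order. ∎

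## 6. Proof of Theorem B

Clearly (a) implies (b) and (c). For the converses, let $\mathcal C=\operatorname{Perf}\mathcal A$. The Serre A∞-functor extends to $\mathcal C$, and we put $\Phi=S^m[-n]$. A∞-functors are determined up to isomorphism by their bimodules [LM, §5]. So it suffices to show that $\Phi$ corresponds to the diagonal bimodule.

Consider the following condition.

**(U)** There are a generator $G$ of $\mathcal C$ and isomorphisms $\eta_i:\Phi G_i\to G_i$, where $G_i=S^iG$ and $0\le i<m$, such that $f\mapsto\eta_j\Phi(f)\eta_i^{-1}$ is unipotent on each $\operatorname{Ext}^*(G_i,G_j)$.

**(U) implies (a).** Let $B=\operatorname{REnd}(G)$. Using $\eta_0$, the functor $\Phi$ corresponds to $B_\varphi$ for a unipotent automorphism $\varphi$. It suffices to check the numerical hypothesis of Lemma 3.2. For this we may extend scalars to the algebraic closure of $k$. By the Künneth formula, it then suffices to prove that $\Phi^{\boxtimes m}$ has finite order on $\mathcal C^{\otimes m}$.

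The Serre functor of $\mathcal C^{\otimes m}$ is $S^{\boxtimes m}$. Put $\sigma=S^{\boxtimes m}[-n]$, so that $\sigma^m\cong\Phi^{\boxtimes m}$. Consider the generator
$$P=\bigoplus_{i=0}^{m-1}\sigma^i(G^{\boxtimes m})=\bigoplus_{i=0}^{m-1}G_i^{\boxtimes m}[-in],$$
and put $E=\operatorname{REnd}(P)$. Since $\Phi G\cong G$, there is an isomorphism $\sigma P\cong P$. It gives an isomorphism of the form (4) with $d=n$, and so a Frobenius form on $H^*E$. Its Nakayama automorphism $\nu$ is the action of $\sigma$ on $H^*E$.

The maps $\eta_i^{\boxtimes m}$ give an isomorphism $\sigma^mP\cong P$ under which $\sigma^m$ acts unipotently on $H^*E$. It differs from the $m$-th iterate of $\sigma P\cong P$ by a unit of $H^0E$. Thus $\nu^m$ is the product of an inner and a unipotent automorphism. By Proposition 5.2, $\sigma$ has finite order, and hence so does $\Phi^{\boxtimes m}$.

**(b) implies (U).** By smoothness, some finite sum $G$ of objects of $\mathcal A$ generates $\mathcal C$. Each $G_i$ is also such a sum. The graded natural isomorphism in (b) gives maps $\eta_i$ for which all the operators in (U) are identities.

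**(c) implies (a).** The category $T=H^0\mathcal C$ is the idempotent completion of $H^0\mathcal A$, and it is Krull–Schmidt. The isomorphism in (c) extends to an isomorphism $\eta:\Phi\to\mathrm{id}$ of $k$-linear functors on $T$. For $f\in\operatorname{Ext}^*(X,Y)$, put
$$u(f)=\eta_Y\Phi(f)\eta_X^{-1}.$$
Then $u$ respects composition, fixes morphisms of degree zero, and preserves distinguished triangles. Here we regard the connecting morphism of a triangle as a morphism of degree one.

Call an indecomposable object $Z$ *split* if every nonzero morphism out of $Z$ is a split monomorphism. In that case $D=T(Z,Z)$ is a division algebra. Also $\operatorname{Ext}^i(Z,Z)=0$ for $i\ne0$, since $Z\cong Z[i]$ would contradict properness. Completing a nonzero morphism $W\to Z$ to a triangle shows that it is a split epimorphism. So $Z$ generates an orthogonal direct factor $\operatorname{Perf}D$ of $\mathcal C$.

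On this factor $S\cong\mathrm{id}$, because $D$ is a symmetric algebra. Then $\Phi Z\cong Z$ forces $n=0$, and (a) holds on the factor. There are finitely many such factors, since $\mathcal C$ has a generator. Removing them, we may assume that there are no split objects. We now verify (U).

Let $s:Z\to Z[-1]$ be the canonical isomorphism of degree one, and put $c_Z=s^{-1}u(s)$. Every morphism $h$ of degree one with source $Z$ has the form $fs$ with $f$ of degree zero. Hence
$$u(h)=hc_Z.$$
Applying this to $h=sa$, with $a\in T(Z,Z)$, shows that $c_Z$ is central in $T(Z,Z)$.

We claim that $c_Z$ is unipotent when $Z$ is indecomposable. Any $h$ as above occurs in a distinguished triangle
$$X\xrightarrow{f}Y\xrightarrow{g}Z\xrightarrow{h}X.$$
Applying $u$ shows that $(f,g,hc_Z)$ is also distinguished. So there is $z:Z\to Z$ with $zg=g$ and $hz=hc_Z$. Since $(z-1)g=0$, we have $z-1=wh$ for some $w$ of degree $-1$. Thus
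$$h(c_Z-1)=hwh.$$
Suppose $c_Z-1$ is not nilpotent. Then it is invertible, and $h=h\cdot wh(c_Z-1)^{-1}$. If $h\ne0$, the endomorphism $wh(c_Z-1)^{-1}$ is not nilpotent, so it is invertible. Hence every nonzero $h$ is a split monomorphism, and $Z$ is split. This contradiction proves the claim.

Finally, let $Z$ be indecomposable. Every element of $\operatorname{Ext}^i(Z,Y)$ has the form $fs_i$, where $f$ has degree zero and $s_i:Z\to Z[-i]$ is a fixed composite of canonical isomorphisms or their inverses. We have $u(s_i)=s_i\gamma$, where $\gamma$ is a product of conjugates of the elements $c_{Z[j]}^{\pm1}$. These conjugates are central and unipotent in $T(Z,Z)$, so $\gamma$ is unipotent.

Thus $u$ acts on $\operatorname{Ext}^i(Z,Y)$ by right multiplication by a unipotent element. Since $u$ respects direct sum decompositions, it is unipotent on all graded morphism spaces. This proves (U), and hence (a). ∎

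## 7. Examples

In the first three examples, $\mathcal A$ is obtained from the given algebra by adjoining shifts.

**1. Without cones, cohomology does not determine existence.** Let $k=\mathbb Z_{(p)}$ and let $V=(k\xrightarrow{p}k)$, in degrees $0$ and $1$. For $c\in\{0,1\}$ put
$$B_c=k1\oplus V\oplus V^\vee\oplus k\omega,\qquad|\omega|=0.$$
The products between $V$ and $V^\vee$ are $c\omega$ times the graded evaluation pairings. All other products among $V$, $V^\vee$ and $\omega$ vanish.

The two cohomology algebras are isomorphic, because $H^*V$ lies in degree $1$ and $H^*V^\vee$ lies in degree $0$. For $c=1$, the coefficient of $\omega$ is a perfect trace. For $c=0$ there is no perfect trace, since $H^*(B_0\otimes\mathbb F_p)$ has a five-dimensional socle. So only one of the two categories has a Serre A∞-functor.

**2. No fixed power of $\mathfrak m$ suffices in Theorem A(b).** Over $\mathbb Z_{(p)}$, take the exterior algebra on $a,b$ of degree one, with $da=0$ and $db=p^rab$. Then $H^0(\mathcal A\otimes\mathbb Z/p^r)$ has Serre functor $[2]$. A perfect trace over $\mathbb Z_{(p)}$ would have to be nonzero on $ab$. This is impossible, because $p^rab$ is a boundary.

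**3. Smoothness is needed in Theorem B.** In characteristic zero, take the exterior algebra on $a,b$ of degree one, and put $\omega=ab$. Add the single higher operation $m_3(a,a,a)=\omega$. The A∞-relations hold, because the operations on the augmentation ideal take values in $k\omega$ and vanish when an input is $\omega$.

The cohomology is graded symmetric, so (b) holds with $m=1$ and $n=2$. However, the Hochschild boundary of $a[a|a]$ is $\pm3\omega$. An isomorphism $\mathcal A^\vee\cong\mathcal A[2]$ would give a functional on Hochschild homology that is nonzero on $\omega$. So (a) fails.

**4. Characteristic zero is needed in Theorem C.** Let $L$ be a line bundle of order $p$ on an ordinary elliptic curve $X$ in characteristic $p$. Let $G$ generate $\operatorname{Perf}X$. Tensoring with $L$ fixes $\bigoplus_{i=0}^{p-1}G\otimes L^i$. It acts on the Ext-algebra of this generator with order dividing $p$, hence unipotently. The twisted Hochschild homology is built from $H^*(X,L)$ and $H^*(X,L\otimes\Omega^1)$, so it vanishes. But $\dim HH_*(X)=4$.
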